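\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\G{\Gamma}
\def\wh{\widehat}
\def\gr{{\rm gr}}
\def\ab{{\rm ab}}
\def\BS{{\rm BS}}

\title{Cofinitely Hopfian groups of dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group is \emph{cofinitely Hopfian} if its only endomorphisms with image of finite index are its automorphisms. We consider groups of type FP and cohomological dimension at most two that are virtually residually $\ell$ for almost all primes $\ell$. Such a group is cofinitely Hopfian if and only if it is neither a soluble Baumslag--Solitar group nor virtually $F_r\times\Z$. This applies to every finitely presented two-dimensional subgroup of ${\rm GL}_n(\C)$. It also applies to ascending HNN extensions of free groups, and answers a question of Bridson, Groves, Hillman and Martin. The analogous statement in dimension three is false.
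\end{abstract}

\maketitle

\section{Introduction}

A group $\G$ is \emph{finitely co-Hopfian} if no proper subgroup of finite index is isomorphic to $\G$. It is \emph{cofinitely Hopfian} if every endomorphism whose image has finite index, injective or not, is an automorphism. Bridson, Groves, Hillman and Martin \cite{BGHM} studied the second property because of its bearing on open mappings of manifolds. They showed that a group $F_r\rtimes\Z$, with $F_r$ free of rank $r$, has the property exactly when its centre is trivial, and that a knot group has it exactly when the knot is not a torus knot. At the end of their Section 6 they asked whether a strictly ascending HNN extension of $F_r$, $r\ge2$, is cofinitely Hopfian. Such groups were known to be Hopfian \cite{GMSW}.

Much of the related work concerns \emph{finite index rigidity}, the condition that isomorphic subgroups of finite index have equal index. This implies the finite co-Hopf property. For $3$-manifold groups it was settled by Wang and Wu \cite{WW} and Wang and Yu \cite{WY}. More recently it has been proved for non-elementary hyperbolic groups by Lazarovich \cite{La}, for a wide class of relatively hyperbolic groups by Lazarovich, Rahamim and Sisto \cite{LRS}, and for groups $F_r\rtimes\Z$ with monodromy of infinite order by Gupta and Lazarovich \cite{GL}. Each of these proofs relies on the geometry of the class in question.

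Here we show that the cofinite Hopf property of free-by-cyclic groups and knot groups is a consequence of their dimension and their finite quotients. We call a group \emph{two-dimensional} if it is of type FP and has cohomological dimension at most $2$. Finitely presented groups of cohomological dimension at most $2$ are examples. A group has the \emph{Platonov property} if, for all but finitely many primes $\ell$, it has a subgroup of finite index that is residually a finite $\ell$-group. Finitely generated subgroups of ${\rm GL}_n(\C)$ have this property \cite{Pl}, as do ascending HNN extensions of $F_r$ \cite{BoS} and fundamental groups of compact $3$-manifolds \cite{AF}. We write $\BS(m,n)=\langle a,t\mid ta^mt^{-1}=a^n\rangle$, where $mn\ne0$.

\begin{letterthm}\label{t:main}
For a two-dimensional group $\G$ with the Platonov property, the following are equivalent:
\begin{enumerate}
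\item $\G$ is cofinitely Hopfian;
\item $\G$ is finitely co-Hopfian;
\item $\G$ has no non-trivial abelian normal subgroup;
\item $\G$ is not a group $\BS(1,n)$ and is not virtually $F_r\times\Z$ for any $r\ge0$.
\end{enumerate}
\end{letterthm}

Our first application answers the question from \cite{BGHM}, and contains Theorem B of that paper.

\begin{letterthm}\label{t:hnn}
Let $\theta$ be an injective endomorphism of $F_r$, where $r\ge2$. The ascending HNN extension $F_r*_\theta$ is cofinitely Hopfian if and only if $\theta$ is not an automorphism of finite order in ${\rm Out}(F_r)$.
\end{letterthm}

\begin{letterthm}\label{t:lin}
Let $\G$ be a finitely presented subgroup of ${\rm GL}_n(\C)$ that has cohomological dimension at most $2$ or has positive deficiency. Then $\G$ is cofinitely Hopfian if and only if it has no non-trivial abelian normal subgroup.
\end{letterthm}

\begin{letterthm}\label{t:open}
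Let $M$ be a connected aspherical manifold whose fundamental group is two-dimensional, has the Platonov property and has no non-trivial abelian normal subgroup. Then every proper open map $M\to M$ is a homotopy equivalence.
\end{letterthm}

These results are of interest when the Euler characteristic is zero. We do not prove finite index rigidity. In Section \ref{s:sharp} we show that Theorem \ref{t:main} fails in dimension three, and fails if type FP is weakened to finite generation.

The proof starts from a self-embedding of index $d>1$ and a prime $p$ dividing $d$. In Section \ref{s:prop} we show that the pro-$p$ completion is virtually an extension of $\Z_p$ by a free pro-$p$ group. This suffices if the group is virtually residually $p$. But we cannot choose $p$, and the Platonov property says nothing about any particular prime. Most of the work, in Sections \ref{s:aff} and \ref{s:change}, goes into passing from a large prime $\ell$ to $p$, by means of an action on the affine line that is defined over both $\Z_p$ and $\Z_\ell$.

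\section{Self-coverings and open mappings}\label{s:top}

The link with topology is the following result of Smale and Walsh; see \cite[Proposition 2.1]{BGHM}.

\begin{proposition}\label{p:walsh}
For a proper, open, surjective map between connected manifolds, the induced homomorphism of fundamental groups has image of finite index.
\end{proposition}

A proper open self-map of a connected manifold has open and closed image, so it is onto. Theorem \ref{t:open} therefore follows from Theorem \ref{t:main} and Whitehead's theorem.

The exceptions in Theorem \ref{t:main} come from self-coverings. A \emph{generalised Baumslag--Solitar (GBS) group} is the fundamental group of a finite graph of groups in which all vertex and edge groups are infinite cyclic. The next fact is well known.

\begin{lemma}\label{l:gbs}
No GBS group is finitely co-Hopfian.
\end{lemma}

\begin{proof}
The group is $\pi_1X$, where $X$ consists of circles $S^1\subset\C$ and annuli $S^1\times[0,1]$ whose ends are attached to the circles by maps $z\mapsto z^n$, $n\neq0$. Choose a prime $q$ dividing none of these exponents. The maps $z\mapsto z^q$ on the circles and annuli fit together to give $f:X\to X$. For each exponent $n$, the map $z\mapsto z^q$ takes the $n$th roots of $w$ bijectively to those of $w^q$. Hence $f$ is a covering of degree $q$.
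\end{proof}

\section{Pro-$p$ completions}\label{s:prop}

\noindent{\em Notation:} In Sections \ref{s:prop}--\ref{s:change}, $\G$ is a two-dimensional group, $\varphi$ is an injective endomorphism of $\G$ whose image has finite index $d>1$, and $p$ is a prime dividing $d$. A subgroup $G\le\G$ is \emph{stable} if it has finite index and $\varphi(G)\le G$. Every subgroup of finite index contains a fully invariant subgroup of finite index, and hence a stable one. A stable subgroup $G$ is two-dimensional and $[G:\varphi(G)]=d$. Thus $\chi(G)=d\chi(G)$, and so $\chi(G)=0$.

We write $\wh G$ and $\wh G_p$ for the profinite and pro-$p$ completions, and use $\varphi$ also for the induced endomorphisms. Cohomology of profinite groups is continuous, and $h^i$ denotes the dimension of $H^i$. Recall from \cite{Se} that $H^i(\wh G_p;\F_p)\to H^i(G;\F_p)$ is bijective for $i=1$ and injective for $i=2$, and that a pro-$p$ group is free if and only if its second cohomology with coefficients in $\F_p$ vanishes.

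\begin{lemma}\label{l:transfer}
Let $G$ be stable. Then $\varphi^*=0$ on $H^2(G;\F_p)$. For every homomorphism $u:G\to\F_p$, the homomorphism $u\circ\varphi$ lifts to $\Z$.
\end{lemma}

\begin{proof}
Under Shapiro's lemma, the corestriction $H^2(\varphi(G);\Z)\to H^2(G;\Z)$ is induced by the augmentation $\Z[G/\varphi(G)]\to\Z$. It is onto because $H^3(G;-)=0$. Identifying $\varphi(G)$ with $G$, we obtain a surjective endomorphism $\tau$ of $H^2(G;\Z)$ with $\tau\varphi^*=d$. This abelian group is finitely generated, so $\tau$ is bijective and $\varphi^*=d\tau^{-1}$.

The first claim follows because $H^2(G;\Z)\to H^2(G;\F_p)$ is onto. For the second, the integral Bockstein $\beta u$ is killed by $p$, so $\beta(u\circ\varphi)=d\tau^{-1}\beta u=0$.
\end{proof}

We need the following theorem of Reid \cite{Re}, which rests on work of Gl\"ockner and Willis \cite{GW}. The idea of applying it to groups that are not finitely co-Hopfian is due to van Limbeek \cite{vL}.

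\begin{theorem}[Reid]\label{t:reid}
Let $\phi$ be an injective continuous endomorphism, with open image, of a finitely generated profinite group $\Pi$. Put $C=\{g\mid\phi^n(g)\to1\}$ and $Q=\bigcap_n\phi^n(\Pi)$. Then $C$ is closed and normal, $\Pi=C\rtimes Q$ and $\phi(Q)=Q$. Moreover, $C$ is open in a direct product of finitely many nilpotent uniform pro-$q$ groups, for various primes $q$, and a pronilpotent soluble group of finite exponent.
\end{theorem}

Apply this to $\wh\G$, and let $P$ be the Sylow pro-$p$ subgroup of the pronilpotent group $C$. Since $[C:\varphi(C)]=d$, we have $P\ne1$.

\begin{lemma}\label{l:P}
The pro-$p$ group $P$ is finitely generated, torsion-free and nilpotent.
\end{lemma}

\begin{proof}
By Theorem \ref{t:reid}, the torsion elements of $P$ form a closed normal subgroup $P_0$, and $P/P_0$ is finitely generated and nilpotent. We must show that $P_0=1$.

Let $u:P\to\F_p$ be a continuous homomorphism, and extend it to $C$. It is fixed by some open characteristic subgroup $Q_1$ of $Q$, so it extends to $C\rtimes Q_1$. This group is the profinite completion of a stable subgroup. By Lemma \ref{l:transfer}, $u\circ\varphi$ lifts to a continuous homomorphism to $\Z_p$, so it vanishes on $P_0$.

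Thus $\varphi(P_0)$ lies in the Frattini subgroup of $P$. Now $\varphi(P_0)=P_0\cap\varphi(P)$ is open in $P_0$, and $P/P_0$ is finitely generated. Hence the Frattini subgroup is open and $P$ is finitely generated. Its projection to the soluble factor of finite exponent is then finite, so $P_0$ is finite. As $\varphi$ is injective and contracts $P_0$, we have $P_0=1$.
\end{proof}

\begin{proposition}\label{p:affine}
After replacing $\G$ by a stable subgroup, there are a finite extension $L$ of $\Q_p$, an element $\lambda\in L$ with $0<|\lambda|_p<1$, and an affine action
\[
\rho(g)(y)=\Delta(g)y+c(g)
\]
of $\G$ on $L$ with the following properties.
\begin{enumerate}
\item $\Delta\circ\varphi=\Delta$ and $c\circ\varphi=\lambda c$. Also $|\Delta(g)|_p=1$ for all $g$, and $c$ is bounded.
\item For every stable $G$, the action extends continuously to $\wh G_p$, and $\wh G_p=Z\rtimes F$. Here $Z\cong\Z_p$, the group $F$ is free pro-$p$ of finite rank $m\ge0$, and $\rho(Z)$ is a non-trivial group of translations.
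\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{l:P}, ${\rm Aut}(P)$ is virtually pro-$p$. Passing to a stable subgroup, we may assume that $Q$ acts on $P$ through a pro-$p$ group.

Let $G$ be stable. Theorem \ref{t:reid} gives $\wh G=(C\cap\wh G)\rtimes Q_G$ with $Q_G\le Q$. Hence $\wh G_p=P_G\rtimes F_G$, where $P_G=P\cap\wh G$ is open in $P$ and $F_G$ is the maximal pro-$p$ quotient of $Q_G$. The retraction onto $F_G$ commutes with $\varphi$, so $H^2(F_G;\F_p)$ embeds $\varphi$-equivariantly in $H^2(G;\F_p)$. But $\varphi$ is an automorphism of $F_G$. By Lemma \ref{l:transfer}, $H^2(F_G;\F_p)=0$ and $F_G$ is free.

Next we claim that if $Z\ne1$ is a finitely generated, nilpotent, closed normal subgroup of $\wh G_p$, and $F=\wh G_p/Z$ is free of rank $m\ge1$, then $Z\cong\Z_p$. (This is a special case of a theorem of Hillman and Schmidt \cite{HS}.) Since $\chi(G)=0$, we have $h^2(\wh G_p;\F_p)<h^1(\wh G_p;\F_p)$. The Hochschild--Serre spectral sequence has only two columns, and gives
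\[
h^2(\wh G_p;\F_p)-h^1(\wh G_p;\F_p)=(m-1)\,h^1(Z;\F_p)+\dim H^2(Z;\F_p)^F-m.
\]
As $h^1(Z;\F_p)\ge1$, this forces $H^2(Z;\F_p)^F=0$. Since $F$ is pro-$p$, it follows that $H^2(Z;\F_p)=0$. So $Z$ is free and nilpotent, which proves the claim.

If $F_G\neq1$, the claim gives $P_G\cong\Z_p$. If $F_G=1$, then $\wh G_p=P_G$ maps onto $\Z_p$, and by the claim the kernel is trivial or $\Z_p$. A nilpotent group $\Z_p\rtimes\Z_p$ is abelian. So in all cases either $P_G\cong\Z_p$ or $\wh G_p=P_G\cong\Z_p^2$. Which of these occurs does not depend on $G$, because $P_G$ is open in $P$.

In the first case, let $L=\Q_p$ and let $\rho$ be the natural affine action of $\wh\G_p=\Z_p\rtimes F_\G$. The map $\varphi$ preserves $F_\G$ and acts on $P=\Z_p$ as multiplication by some $\lambda$ with $0<|\lambda|_p<1$. This gives (1), and (2) holds with $Z=P_G$.

In the second case, the eigenvalues of $\varphi$ on $P=\Z_p^2$ satisfy $0<|\lambda|_p<1$. Choose one of them, put $L=\Q_p(\lambda)$ and $\Delta=1$, and let $c:P\to L$ be a non-zero continuous homomorphism with $c\circ\varphi=\lambda c$. For $Z$ take a procyclic direct factor of $P_G$ on which $c$ is non-zero.
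\end{proof}

From now until the end of Section \ref{s:change} we assume that this replacement has been made.

\begin{corollary}\label{c:resp}
A stable subgroup $G$ that is residually $p$ has a non-trivial abelian normal subgroup.
\end{corollary}

\begin{proof}
Regard $G$ as a subgroup of $Z\rtimes F$. We are done if $G\cap Z\ne1$, so suppose that $G$ embeds in $F$. If $m\le1$, then $G$ is abelian.

Suppose that $m\ge2$. Take a descending chain of open normal subgroups $F^{(j)}$ of $F$ with trivial intersection, and let $G^{(j)}$ be their preimages in $G$. These also have trivial intersection. As $G^{(j)}$ is dense in $F^{(j)}$, Schreier's formula gives $b_1(G^{(j)})>(m-1)[G:G^{(j)}]$. L\"uck's approximation theorem \cite{Lu} states that $b_1(G^{(j)})/[G:G^{(j)}]$ tends to the $L^2$-Betti number $b_1^{(2)}(G)$. (It is a theorem about matrices over $\Z G$, so it applies to groups of type FP.) Hence $b_1^{(2)}(G)>0$. But $b_1^{(2)}(G)$ is finite and equals $b_1^{(2)}(\varphi(G))=d\,b_1^{(2)}(G)$, a contradiction.
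\end{proof}

\section{Homology and the affine action}\label{s:aff}

Let $E\subset L$ be the field generated by $\lambda$ and the values of $\Delta$ and $c$ on $\G$. It is finitely generated, because $\G$ is. In this section $G$ is a stable subgroup and $0\to D_2\to D_1\to D_0\to\Z$ is a resolution by finitely generated projective $\Z G$-modules. We pass between left and right modules using $g\mapsto g^{-1}$. The group $H_2(G;V)$ consists of the cycles in $V\otimes_GD_2$. In particular, an inclusion of modules induces an injection on $H_2$.

We first record two consequences of Proposition \ref{p:affine} that can be stated over $E$. Let $G$ act on Laurent series over $E$ by
\[
(g\cdot f)(x)=e^{c(g)x}f(\Delta(g)x).
\]
Write $\gr(G)=\bigoplus_n\gamma_nG/\gamma_{n+1}G$ for the Lie ring of the lower central series. If $\Delta(G)\ne1$, put $Y=H_1(G;E)$. If $\Delta(G)=1$, then $c$ is a homomorphism on $G$, and we let $Y$ be the kernel of $c:H_1(G;E)\to E$.

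\begin{lemma}\label{l:overE}
\begin{enumerate}
\item For every $i\in\Z$, the following map is zero:
\[
H_2\big(G;x^iE[[x]]/x^{i+2}E[[x]]\big)\to H_2\big(G;x^iE[[x]]/x^{i+1}E[[x]]\big).
\]
\item The free Lie algebra on $Y$ maps injectively to $\gr(G)\otimes E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements may be checked after extending scalars to $L$. Write $\wh G_p=Z\rtimes F$ as in Proposition \ref{p:affine}.

(1) Let $V=x^iL[[x]]/x^{i+2}L[[x]]$, and let $U$ be the line spanned by $x^{i+1}$. The group $\wh G_p$ acts continuously on $V$. The action of $Z$ is unipotent and non-trivial, with $V^Z=U$. We must show that the injection $H_2(G;U)\to H_2(G;V)$ is onto. By duality it is enough to show that $h^2(G;U^*)=h^2(G;V^*)$.

Let $W$ be $U^*$ or $V^*$. It contains an invariant lattice, and the reduction of this lattice has only trivial composition factors. So the Euler characteristic of $H^*(G;W)$ is $\chi(G)\dim W=0$, and $h^2(G;W)=h^1(G;W)-h^0(G;W)$. Every $1$-cocycle on $G$ takes values in an invariant lattice, and therefore extends continuously to $\wh G_p$. Thus the right-hand side can be computed on $\wh G_p$. Since $F$ is free of rank $m$ and $H^1(Z;W)={\rm Hom}(Z,W_Z)$, inflation and restriction give
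\[
h^2(G;W)=(m-1)\dim W^Z+\dim{\rm Hom}(Z,W_Z)^F.
\]
For both choices of $W$ we have $\dim W^Z=1$ and $W_Z=U^*$.

(2) The map $G\to F$ induces a homomorphism from $\gr(G)\otimes L$ to $\gr(F)\otimes_{\Z_p}L$, which is the free Lie algebra on $F^\ab\otimes_{\Z_p}L$. It therefore suffices to show that $Y\otimes_EL$ injects into $F^\ab\otimes_{\Z_p}L$. The kernel of $H_1(G;L)\to F^\ab\otimes_{\Z_p}L$ is spanned by the image of $Z$. As $\rho$ is injective on $Z$, conjugation by $g$ multiplies $Z$ by $\Delta(g)$. So this kernel is zero if $\Delta(G)\ne1$. If $\Delta(G)=1$, the kernel meets $Y\otimes_EL$ trivially because $c$ is non-zero on $Z$.
\end{proof}

Let $A\le E$ be the group of translations in $\rho(G)$. The element $\varphi(g)g^{-1}$ acts as translation by $(\lambda-1)c(g)$. Hence
\begin{equation}\label{e:A}
0\ne(\lambda-1)c(G)\subseteq A.
\end{equation}

The next result is a vanishing theorem for Alexander-type modules, localised in the manner of Cochran \cite{Co}. Qin, Su and Wang \cite{QSW} use self-coverings in a similar spirit to control the homology of infinite cyclic covers.

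\begin{proposition}\label{p:vanish}
Let $k$ be a field in which $d\ne0$. There is a finite set $\Sigma$ of non-zero elements of the group ring $kA$ such that $H_*(G;V)=0$ for every $k[\rho(G)]$-module $V$ on which each element of $\Sigma$ acts bijectively.
\end{proposition}

\begin{proof}
Put $R=G\cap\ker\rho$ and $T=\Delta(G)$. Since $\rho\circ\varphi$ is the conjugate of $\rho$ by $y\mapsto\lambda y$, we have $d=[R:\varphi(R)]\,e$, where $e=[A:\lambda A]$. As $A$ is non-zero and bounded and $|\lambda|_p<1$, we have $e>1$.

Let $K$ be the field of fractions of $kA$. Then $\varphi$ induces an embedding $K\to K$ with $[K:\varphi(K)]=e$. Let $\mathcal R$ be the Ore localisation of $k[\rho(G)]$ at the non-zero elements of $kA$. It is a crossed product of $K$ with the finitely generated abelian group $T$, so it is Noetherian. Fix $i$ and set
\[
M=H_i(\mathcal R\otimes_GD_*)=K\otimes_{kA}H_i(R;k).
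\]
This is a finitely generated $\mathcal R$-module. We claim that $M=0$.

Since $[R:\varphi(R)]$ is invertible in $k$, transfer shows that $\varphi_*$ maps $H_i(R;k)$ onto itself. It extends to an additive map $\Phi:M\to M$ with $\Phi(rv)=\varphi(r)\Phi(v)$ for $r\in\mathcal R$. Every non-zero element of $kA$ divides a non-zero element of $k[\lambda A]$, so $\Phi$ is onto.

Choose a finite-dimensional $K$-subspace $M_0$ that generates $M$, and a word length $|\cdot|$ on $T$. The subspace $gM_0$ depends only on $\Delta(g)$. Put
\[
M_n=\sum_{|\Delta(g)|\le n}gM_0 .
\]
These subspaces exhaust $M$, and $\dim_KM_n$ is bounded by a polynomial in $n$. Now $M_0$ has finite dimension over $\varphi(K)$ and $\Phi$ is onto, so $M_0\subseteq\Phi(M_b)$ for some $b$. If $|\Delta(g)|\le n$, then
\[
gM_0=\varphi(g)M_0\subseteq\Phi(gM_b)\subseteq\Phi(M_{n+b}).
\]
Thus $M_n\subseteq\Phi(M_{n+b})$. Comparing dimensions over $\varphi(K)$ gives
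\[
e\dim_KM_n\le\dim_KM_{n+b}.
\]
So $\dim_KM_{jb}\ge e^j\dim_KM_0$ for all $j$. This forces $M_0=0$, and the claim follows.

The finite complex of projective modules $\mathcal R\otimes_GD_*$ is therefore contractible. A contraction involves only finitely many denominators. Let $\Sigma$ consist of these and their images under $g\mapsto g^{-1}$. The contraction is defined over the subring of $\mathcal R$ in which the conjugates of elements of $\Sigma$ are inverted. Any $V$ as in the statement is a module over this subring, so $V\otimes_GD_*$ is contractible.
\end{proof}

\section{Changing the prime}\label{s:change}

The goal of this section is the following result.

\begin{theorem}\label{t:change}
If $\G$ has the Platonov property, then some stable subgroup is residually $p$.
\end{theorem}

Cassels' embedding theorem \cite{Ca} says that, given finitely many non-zero elements of a finitely generated field of characteristic zero, there are infinitely many primes $\ell$ for which the field embeds in $\Q_\ell$ with those elements going to units of $\Z_\ell$. So we may fix a prime $\ell\nmid d$ for which $\G$ is virtually residually $\ell$, and an embedding $E\subset\Q_\ell$ such that
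\[
\lambda,\ \lambda-1\in\Z_\ell^\times,\qquad \Delta(\G)\subseteq\Z_\ell^\times,\qquad c(\G)\subseteq\Z_\ell .
\]

Choose a stable subgroup $G$ that is residually $\ell$ and has $\Delta(G)\subseteq1+\ell\Z_\ell$. By \eqref{e:A}, the closure of $A$ in $\Z_\ell$ is a non-zero ideal containing $c(G)$. Dividing $c$ by a power of $\ell$ does not affect the earlier results, so we may assume that $c(G)\subseteq\Z_\ell$ and that $A$ is dense in $\Z_\ell$. Then $\wh G_\ell$ acts transitively on $\Z_\ell$. The subgroup
\[
G_k=\{g\in G\mid c(g)\in\ell^k\Z_\ell\}
\]
is stable and has index $\ell^k$. All of these assumptions persist if we replace $(G,c)$ by $(G_k,\ell^{-k}c)$.

Identify the completed group ring of the additive group $\Z_\ell$ with $\Z_\ell[[X]]$, so that $y$ corresponds to $(1+X)^y$. As a $G$-module it is $\varprojlim\Z_\ell[G/G_k]$. For $u\in\Z_\ell^\times$, let $\sigma_u$ be the ring automorphism with $\sigma_u(1+X)=(1+X)^u$. The action of $G$ is
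\[
g\cdot b=(1+X)^{c(g)}\sigma_{\Delta(g)}(b).
\]
The same formula defines actions on $\F_\ell((X))$, on $B=\Z_\ell[[X]][1/\ell]$ and on the field of fractions $\mathcal L$ of $B$. Finitely many distinct elements of $A$ remain distinct modulo some $\ell^k$. Hence $\F_\ell A$ embeds in $\F_\ell[[X]]$ and $\Q A$ embeds in $B$. Proposition \ref{p:vanish} now gives
\begin{equation}\label{e:acyclic}
H_*\big(G;\F_\ell((X))\big)=0\qquad\text{and}\qquad H_*(G;\mathcal L)=0 .
\end{equation}

\begin{lemma}\label{l:X}
After replacing $(G,c)$ by $(G_k,\ell^{-k}c)$ for a suitable $k$, we have $H_*(G;B[1/X])=0$.
\end{lemma}

\begin{proof}
By Weierstrass preparation, $B$ is a principal ideal domain whose residue fields are finite extensions of $\Q_\ell$. Thus $\mathcal L/B$ is the direct sum of the modules $\mathcal L/B_{\mathfrak p}$ over the maximal ideals $\mathfrak p$. The group $\Delta(G)$ permutes these ideals through $\sigma$. For an orbit $o$, let $W_o$ be the sum of the terms with $\mathfrak p\in o$. This is a $G$-submodule. Let $\Omega$ be the set of orbits with $H_*(G;W_o)\ne0$. Apply Proposition \ref{p:vanish} over $\Q$. Each orbit in $\Omega$ must include an ideal that contains an element of $\Sigma$, so $\Omega$ is finite.

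We have $\sigma_\lambda(g\cdot b)=\varphi(g)\cdot\sigma_\lambda(b)$. Therefore
\[
H_*(G;W_o)\cong H_*(\varphi(G);W_{\sigma_\lambda o}),
\]
and by transfer the right-hand side maps onto $H_*(G;W_{\sigma_\lambda o})$. So $\sigma_\lambda^{-1}\Omega\subseteq\Omega$, and hence $\sigma_\lambda$ permutes $\Omega$.

Let $\mathfrak p\in o\in\Omega$. Then $\sigma_\mu\mathfrak p=\mathfrak p$ for some $\mu=\lambda^j\Delta(g)$ with $j\ge1$. Replacing $\mu$ by a power, we may assume that $\sigma_\mu$ acts trivially on $B/\mathfrak p$. Then $(1+X)^{\mu-1}-1\in\mathfrak p$. Moreover $\mu\ne1$, because $|\mu|_p<1$ when $\mu$ is viewed in $L$. It follows that $\mathfrak p$ contains $\omega_k=(1+X)^{\ell^k}-1$ for all large $k$. The ideal $\omega_kB$ is invariant under every $\sigma_u$, so a single $k$ serves for all ideals in all orbits in $\Omega$.

For this $k$, the module $\mathcal L/B[1/\omega_k]$ is a direct sum of modules $W_o$ with $o\notin\Omega$. By \eqref{e:acyclic}, $H_*(G;B[1/\omega_k])=0$. Put $B'=\Z_\ell[[\omega_k]][1/\ell]$. Then
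\[
B[1/\omega_k]=\bigoplus_{0\le j<\ell^k}(1+X)^jB'[1/\omega_k]
\]
is induced from the $G_k$-module $B'[1/\omega_k]$. This is the module that plays the role of $B[1/X]$ for $(G_k,\ell^{-k}c)$, so Shapiro's lemma completes the proof.
\end{proof}

We make this replacement. Note that $B/XB$ is the trivial module $\Q_\ell$.

\begin{lemma}\label{l:inj}
The map $H_1(G;B)\to H_1(G;\Q_\ell)$ is injective.
\end{lemma}

\begin{proof}
By Lemma \ref{l:X}, the connecting map $H_2(G;B[1/X]/B)\to H_1(G;B)$ is bijective. Its composite with the map in the statement is the connecting map of
\[
0\to B/XB\to B[1/X]/XB\to B[1/X]/B\to0 .
\]
So it suffices to show that every $2$-cycle $w$ with coefficients in $B[1/X]/XB$ has coefficients in $B/XB$.

If not, let $i\le-1$ be the largest integer for which $w$ has coefficients in $X^iB/XB$. Reducing modulo $X^{i+2}$ gives a class in $H_2(G;X^iB/X^{i+2}B)$ whose image in $H_2(G;X^iB/X^{i+1}B)$ is non-zero. The substitution $1+X=e^x$ identifies these two modules with those of Lemma \ref{l:overE}(1), with scalars extended from $E$ to $\Q_\ell$. This contradicts that lemma.
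\end{proof}

\begin{lemma}\label{l:S}
The stabiliser $S$ of $0\in\Z_\ell$ in $\wh G_\ell$ is a free pro-$\ell$ group of finite rank, and $S^\ab$ injects into $H_1(G;\Q_\ell)$.
\end{lemma}

\begin{proof}
Each $G_k$ is open in the pro-$\ell$ topology on $G$, so its closure $\overline G_k$ in $\wh G_\ell$ is its pro-$\ell$ completion. The group $S$ is the intersection of these closures. Hence $H^2(S;\F_\ell)=\varinjlim H^2(\overline G_k;\F_\ell)$ embeds in $\varinjlim H^2(G_k;\F_\ell)$. Since $G$ is of type FP, its homology commutes with inverse limits of compact modules. So the Pontryagin dual of this last direct limit is
\[
\varprojlim H_2(G_k;\F_\ell)=H_2\big(G;\F_\ell[[X]]\big)\subseteq H_2\big(G;\F_\ell((X))\big)=0 .
\]
Thus $S$ is free. In the same way,
\[
S^\ab=\varprojlim H_1(G_k;\Z_\ell)=H_1\big(G;\Z_\ell[[X]]\big).
\]
As $S$ is free, this group is torsion-free, so it injects into its localisation $H_1(G;B)$. By Lemma \ref{l:inj} it injects $\Z_\ell$-linearly into $H_1(G;\Q_\ell)$. In particular, $S$ has finite rank.
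\end{proof}

\begin{proof}[Proof of Theorem \ref{t:change}]
We show that every $g\ne1$ in $G$ survives in $\wh G_p$. This is clear if $c(g)\ne0$, because $\rho$ factors through $\wh G_p$.

Suppose that $c(g)=0$. As $G$ is residually $\ell$, we may regard $g$ as a non-trivial element of $S$. Since $c$ vanishes on $S$, the image of $S^\ab$ in $H_1(G;\Q_\ell)$ lies in $Y\otimes_E\Q_\ell$. By Lemma \ref{l:S}, $\gr(S)$ is the free Lie $\Z_\ell$-algebra on $S^\ab$, and it embeds in the free Lie algebra on $Y\otimes_E\Q_\ell$. By Lemma \ref{l:overE}(2), the natural map
\[
\gr(S)\longrightarrow\gr(\wh G_\ell)\otimes\Q=\gr(G)\otimes\Q_\ell
\]
is therefore injective.

Choose $n$ with $g\in\gamma_nS\smallsetminus\gamma_{n+1}S$. Then $g$ has infinite order in $\wh G_\ell/\gamma_{n+1}\wh G_\ell$, and hence in $G/\gamma_{n+1}G$. So $g$ survives in a finitely generated torsion-free nilpotent quotient of $G$. By Gruenberg's theorem, such a group is residually $p$.
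\end{proof}

\section{Two-dimensional groups and groups of positive deficiency}\label{s:main}

We need three further known results.
\begin{itemize}
\item Hirshon \cite{Hi} (see \cite[Lemma 4.1]{BGHM}): if a finitely generated residually finite group has no non-trivial finite normal subgroup, then every endomorphism with image of finite index is injective.
\item Kropholler \cite{Kr}: a finitely generated group of cohomological dimension at most $2$ is a GBS group if it has an infinite cyclic subgroup that meets each of its conjugates non-trivially.
\item Levitt \cite{Le}: a residually finite GBS group is either soluble or virtually $F_r\times\Z$. The non-cyclic soluble GBS groups are the groups $\BS(1,n)$.
\end{itemize}

\begin{lemma}\label{l:normal}
Let $\G$ be two-dimensional, and suppose that a subgroup $G$ of finite index has a non-trivial abelian normal subgroup. Then $\G$ has one too, and $\G$ is a GBS group.
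\end{lemma}

\begin{proof}
As $\G$ is torsion-free, we may intersect with the normal core and assume that $G$ is normal. The finitely many conjugates of the given abelian subgroup are normal in $G$. By Fitting's theorem they generate a nilpotent group. Its centre $N$ is a non-trivial abelian normal subgroup of $\G$.

If $N$ has rank one, Kropholler's theorem applies to any non-trivial cyclic subgroup of $N$. Otherwise $N\cong\Z^2$, by the bound on dimension. The same bound excludes subgroups $\Z^2\rtimes\Z$, so every $g\neq1$ has a non-trivial power in $N$. Thus $g$ acts on $N$ with finite order and fixes a non-zero vector. The only such element of ${\rm SL}_2(\Z)$ is the identity. So $\G$ acts on $N$ through a group of order at most $2$ and has non-trivial centre. Kropholler's theorem applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The group $\G$ is finitely generated, torsion-free and residually finite, so (1) and (2) are equivalent by Hirshon's result.

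Suppose that (2) fails. Then we are in the setting of Sections \ref{s:prop}--\ref{s:change}. By Theorem \ref{t:change} and Corollary \ref{c:resp}, some subgroup of finite index has a non-trivial abelian normal subgroup. By Lemma \ref{l:normal}, (3) fails.

If (3) fails, then $\G$ is a GBS group by Lemma \ref{l:normal}. So (2) fails by Lemma \ref{l:gbs}, and (4) fails by Levitt's result. Finally, if (4) fails then so does (3), again by Lemma \ref{l:normal}.
\end{proof}

\begin{theorem}\label{t:def}
The four conditions of Theorem \ref{t:main} are also equivalent for every finitely presented group $\G$ of positive deficiency with the Platonov property.
\end{theorem}

\begin{proof}
If $b_1^{(2)}(\G)=0$, then the $2$-complex of a presentation of positive deficiency is aspherical, by a theorem of Hillman \cite{Hil}. So Theorem \ref{t:main} applies.

Suppose that $b_1^{(2)}(\G)>0$. We show that all four conditions hold. Multiplicativity of $b_1^{(2)}$ gives (2). The first $L^2$-Betti number vanishes for groups with an infinite amenable normal subgroup \cite{CG}. This gives (4), and rules out infinite abelian normal subgroups. In view of Hirshon's result, (1) and (3) will follow if $\G$ has no non-trivial finite normal subgroup.

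If it had one, residual finiteness would provide a subgroup of finite index of the form $G\times\Z/q$ with $q$ prime. This subgroup has positive deficiency, so $h^1-h^2\ge1$ with coefficients in $\F_q$. But the K\"unneth formula gives $h^1-h^2=-h^2(G;\F_q)\le0$.
\end{proof}

Theorem \ref{t:lin} follows from Theorems \ref{t:main} and \ref{t:def}, since the groups concerned have the Platonov property \cite{Pl}.

\section{Ascending HNN extensions}\label{s:hnn}

\begin{proof}[Proof of Theorem \ref{t:hnn}]
Let $\G=\langle F_r,t\mid tft^{-1}=\theta(f),\ f\in F_r\rangle$. It is the fundamental group of a finite aspherical $2$-complex. Borisov and Sapir \cite[Theorem 1.1]{BoS} proved that it has the Platonov property. By Theorem \ref{t:main}, it remains to decide when $\G$ has a non-trivial abelian normal subgroup $N$. If $\theta$ is an automorphism of finite order in ${\rm Out}(F_r)$, then the centre is such a subgroup.

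Conversely, suppose that $N$ exists. It meets each non-abelian free group $t^{-n}F_rt^n$ trivially. The union $K$ of these groups is the kernel of the natural map $\G\to\Z$. So $N$ centralises $K$ and contains an element $f^{-1}t^j$ with $f\in K$ and $j\ge1$. Conjugating by a power of $t$, we may assume that $f\in F_r$. Then $\theta^j$ is conjugation by $f$. Hence $\theta$ is an automorphism of finite order in ${\rm Out}(F_r)$.
\end{proof}

For example, $\langle a,b,t\mid tat^{-1}=a^2,\ tbt^{-1}=b^2\rangle$ is cofinitely Hopfian. This group is generated by two copies of $\BS(1,2)$ with infinite intersection, so it lies outside the classes treated in \cite{La,LRS,GL}.

\begin{remark}
{\rm Finitely generated subgroups of $F_r*_\theta$ are finitely presented, by Feighn and Handel \cite{FH}. They inherit the Platonov property and the bound on dimension, so Theorem \ref{t:main} applies to all of them. By \cite{AF}, it also applies to the fundamental group of every compact aspherical $3$-manifold with non-empty boundary, and in particular to knot groups.}
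\end{remark}

\subsection{The hypotheses of Theorem \ref{t:main}}\label{s:sharp}

Each of the following groups satisfies condition (3) of the theorem but not condition (2).

\smallskip
\noindent\emph{Dimension three.} This example is due to van Limbeek \cite[Example 2.2]{vL}. Let $N=B_1*B_2$, where $B_i=\langle a_i,t_i\rangle$ is a copy of $\BS(1,2)$. Let $\alpha$ and $\tau$ be the automorphisms of $N$ that conjugate each $B_i$ by $a_i$ and by $t_i$ respectively. Then $\tau\alpha\tau^{-1}=\alpha^2$, so $\G=N\rtimes_\alpha\Z$ is isomorphic to a subgroup of index $2$.

This group has a finite three-dimensional classifying space. It has the Platonov property, because $N$ is linear over $\C$ and the property passes to mapping tori of automorphisms of finitely generated groups \cite{AF}. An abelian normal subgroup of $\G$ meets $N$ trivially, so if it were non-trivial then some $\alpha^j$ with $j\ne0$ would be inner. Since each $B_i$ has trivial centraliser in $N$, the conjugating element would equal both $a_1^j$ and $a_2^j$, which is impossible.

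\smallskip
\noindent\emph{Finite generation in place of type FP.} The Haglund--Wise version of the Rips construction \cite{HW} gives a surjection $\Pi\to\BS(1,2)$ with finitely generated kernel, where $\Pi$ is two-dimensional, hyperbolic and linear over $\Z$. The preimage $\G$ of $\langle a\rangle$ is finitely generated and linear, and has cohomological dimension at most $2$. Conjugation by a lift of $t$ carries it onto a subgroup of index $2$. (Baik and Jang \cite{BJ} use the Rips construction in the same way to obtain groups that are not co-Hopfian.) Hyperbolic groups contain no copy of $\BS(1,\pm2)$, so $\G$ is not cyclic. A non-cyclic subgroup of a torsion-free hyperbolic group has no non-trivial abelian normal subgroup.

\smallskip
\noindent\emph{No residual hypothesis.} The group $\BS(2,3)$ is two-dimensional. It acts faithfully and minimally on its Bass--Serre tree, with no invariant end or line, so it has no non-trivial abelian normal subgroup. By Lemma \ref{l:gbs} it is not finitely co-Hopfian.

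\smallskip
We do not know whether the Platonov property can be weakened to residual finiteness in Theorem \ref{t:main}. More generally, is every two-dimensional group that is not finitely co-Hopfian a GBS group?

\end{document}
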